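# Every second-order quantifier counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a tight hierarchy theorem for existential second-order logic on finite structures. If one quantifier prefix guesses more bits than another, by any constant factor greater than one, then it defines a property that the other cannot define, even with arbitrary built-in relations. In particular, $k$-ary functions are strictly stronger than $k$-ary relations for every $k$.

The proof rests on a circuit lower bound: at every constant depth, CNF satisfiability with $m$ variables and polynomially many clauses requires $2^{(1-\varepsilon)m}$ gates.

For dependence logic we deduce a strict hierarchy in the number of dependence atoms. We also show that the hierarchy in the number of universal quantifiers is strict at every level and on every signature, answering a question of Durand and Kontinen.

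## 1. Introduction

All structures are finite, logarithms are binary, and $[n]=\{0,\dots,n-1\}$.

Let $\mathrm{ESO}(k)$ and $\mathrm{ESO}_f(k)$ denote existential second-order logic with quantification over relations, respectively functions, of arity at most $k$. Following Durand and Kontinen [7], we use three more fragments:

- $\mathscr D(k\text{-dep})$ is dependence logic with dependence atoms of width at most $k+1$.
- $\mathscr D(k\forall)$ is dependence logic with at most $k$ universal quantifiers and no reuse of variables.
- $\mathrm{ESO}_f(k\forall)$ consists of the sentences $\exists\bar f\,\forall x_1\dots x_k\,\psi$ with $\psi$ quantifier-free.

### 1.1 Previous results

**Second-order logic.** Ajtai [1] showed that the parity of a $(k+1)$-ary relation cannot be defined with $k$-ary existential quantifiers. This gives $\mathrm{ESO}_f(k)<\mathrm{ESO}(k+1)$; see [7, §4].

Parity is too coarse for finer separations. For every $c$, constant-depth polynomial-size circuits can verify the parity of $M$ bits using $O(M/\log^c M)$ guessed bits. Functions and relations of equal arity differ by only a logarithmic factor in the number of guessed bits.

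Finer results are known in the monadic case. Otto [17] proved that the number of monadic quantifiers gives a strict hierarchy, without built-in relations. Connectivity separates $\mathrm{ESO}(1)$ from $\mathrm{ESO}_f(1)$ in the presence of an order, or of built-in relations of small degree [9, 22]. To my knowledge, $\mathrm{ESO}(k)<\mathrm{ESO}_f(k)$ was not known for any $k\ge2$, nor for $k=1$ with arbitrary built-in relations.

**Dependence logic.** Durand and Kontinen proved
$$\mathscr D(k\text{-dep})=\mathrm{ESO}_f(k),\qquad \mathscr D(k\forall)\le \mathrm{ESO}_f(k\forall)\le\mathscr D(2k\forall).$$
They deduced $\mathscr D(k\forall)<\mathscr D((2k+2)\forall)$ and asked whether every level is strict on every signature. Hannula and Kontinen [11] obtained an exact correspondence with $\mathrm{ESO}_f(k\forall)$ for a different logic, inclusion logic with strict semantics.

Rönnholm [18] showed that $k$-ary exclusion logic captures $\mathrm{ESO}(k)$. He showed that its inclusion in $\mathscr D(k\text{-dep})$ is proper for $k=1$.

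**Circuits.** For CNF satisfiability with $m$ variables and polynomially many clauses, reduction from parity gives a depth-$d$ lower bound of $2^{m^{\Omega(1/d)}}$ [13].

Bounds comparable to exhaustive search are known for small cliques and fixed patterns [2, 3, 19], and for Orthogonal Vectors and related problems [4, 15]. Lin [15] identifies the passage to polynomially large patterns as an obstacle. Chukhin [5] has recently treated Hyperclique and Orthogonal Vectors in constant depth. I have not compared the two methods in detail, and claim nothing about those problems.

### 1.2 New results

A *prefix* $\sigma$ is a finite set of relation and function symbols of positive arity. Let $\|\sigma\|_n$ be the logarithm of its number of interpretations on $[n]$. A $k$-ary relation contributes $n^k$, and a $k$-ary function contributes $n^k\log n$. For nonempty $\sigma$, put
$$(\rho:\sigma)=\lim_{n\to\infty}\|\rho\|_n/\|\sigma\|_n\in[0,\infty].$$

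Let $\mathrm{ESO}[\sigma]$ consist of the sentences $\exists\sigma\,\psi$, with $\psi$ an arbitrary first-order formula. Let $\mathrm{SO}_j[\rho]$ consist of the sentences that quantify each symbol of $\rho$ once, in at most $j$ existential or universal blocks, followed by an arbitrary first-order formula.

Definability *with built-in relations* means that the sentence may use additional relation symbols. These have an arbitrary fixed interpretation on each universe $[n]$.

**Theorem 1.** *Let $\sigma$ be a nonempty prefix of maximal arity $k$.*

1. *Some property of a single $(k+1)$-ary relation is definable in $\mathrm{ESO}[\sigma]$, but not in $\mathrm{ESO}[\rho]$ for any $\rho$ with $(\rho:\sigma)<1$.*
2. *For every $j\ge1$ and $0<\eta\le1$, some property of a single relation is definable in $\mathrm{ESO}[\sigma]$, but not in $\mathrm{SO}_j[\rho]$ for any $\rho$ with $(\rho:\sigma)\le1-\eta$.*

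*The defining sentences use no built-in relations. The lower bounds hold with arbitrary built-in relations.*

Consequently,
$$\mathrm{ESO}(1)<\mathrm{ESO}_f(1)<\mathrm{ESO}(2)<\mathrm{ESO}_f(2)<\cdots.$$
Moreover, $r+1$ quantified $k$-ary relations are stronger than $r$, and likewise for functions. For $k=1$ these two hierarchies are strict on directed graphs. By part 2, no fixed number of alternations over $k$-ary relations can replace one existential $k$-ary function.

The threshold is sharp. If $(\rho:\sigma)>1$, then with built-in arithmetic an interpretation of $\rho$ can store the table of an interpretation of $\sigma$.

The same method gives the following bound. A CNF is encoded by its clause–literal incidence matrix.

**Theorem 2.** *For every $d$ and $\varepsilon>0$ there is an integer $c$ such that the following holds for all large $m$. Every depth-$d$ circuit deciding satisfiability of CNFs with $m$ variables and $m^c$ clauses, each of width at most $c\log m$, has at least $2^{(1-\varepsilon)m}$ gates.*

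Exhaustive search gives depth three and size $2^m m^{O(1)}$. Thus the CNF-SAT form of the Strong Exponential Time Hypothesis [6] holds for nonuniform constant-depth circuits. For general algorithms, this form remains open after the recent refutations of the fixed-width hypotheses [16].

Let $\mathscr D(k,r)$ consist of the sentences of $\mathscr D(k\text{-dep})$ with at most $r$ occurrences of dependence atoms of width $k+1$. Narrower atoms are unrestricted.

**Theorem 3.** *Let $k\ge1$ and $r\ge0$. Over one $(k+1)$-ary relation,*
$$\mathscr D(k,r)<\mathscr D(k,r+1)\qquad\text{and}\qquad \mathscr D(k,1)\not\le\mathrm{ESO}(k).$$
*In particular, $k$-ary exclusion logic is strictly weaker than $\mathscr D(k\text{-dep})$ for every $k$.*

**Theorem 4.** *On every signature:*

1. *$\mathscr D(k\forall)=\mathrm{ESO}_f(k\forall)=\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$ for all $k\ge2$;*
2. *$\mathscr D(k\forall)<\mathscr D((k+1)\forall)$ for all $k\ge1$;*
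3. *$\mathscr D(1\forall)<\mathrm{ESO}_f(1\forall)$, and hence $\mathscr D(1\forall)<\mathscr D(1\text{-dep})$.*

This answers Question 1 of [7] completely, and Question 2 for $k=1$.

**Method.** The lower bounds follow Rossman's plan for clique [19]: plant a random witness, find the first gate that depends on much of it, and take a union bound over gates. Our witnesses have polynomial size. We measure dependence by degree over $\mathbb F_2$, and we count the large sets of variables on which a gate can have full degree. This count is in the spirit of Tal's bounds on higher-order influences [23].

## 2. Few sets are evasive

Circuits have unbounded fan-in AND and OR gates, with literals and constants at the leaves. A *node* is a gate or a leaf. The inputs of each gate are distinct nodes, listed in a fixed order.

For a function $\varphi$ on $\{0,1\}^N$ with arbitrary range, $\operatorname{dt}(\varphi)$ is its decision-tree depth. A random restriction $\pi\sim\mathcal R_p$ independently leaves each variable free with probability $p$, and otherwise assigns it a uniform bit.

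For $\lambda\ge1$, a Boolean function $g$ is *$\lambda$-critical* if
$$\Pr_{\pi\sim\mathcal R_p}[\operatorname{dt}(g|_\pi)\ge D]\le(p\lambda)^D$$
for all $p\in[0,1]$ and all integers $D\ge1$. We use two published facts.

**Fact A** (Håstad's switching lemma [13], in decision-tree form). A CNF or DNF of width at most $w$, where $w\ge1$, is $5w$-critical.

**Fact B** ([12], extending [20]). For fixed $d$, a formula of depth $d+1$ and size $S\ge2$ is $O((\log S)^d)$-critical.

By unfolding, a constant-depth circuit with $n^{O(1)}$ nodes is therefore $(\log n)^{O(1)}$-critical.

A *$\lambda$-circuit* is a circuit whose leaves are labelled by $\lambda$-critical functions. Ordinary circuits are $1$-circuits.

Call $\varphi$ *$(\lambda,j,b)$-simple* if $N\le2^b$ and $\varphi$ is a tuple of at most $b$ Boolean functions, each computed by a $\lambda$-circuit of depth at most $j$ with at most $2^b$ nodes. Here $b\ge1$ is an integer, and $j=0$ is allowed.

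For $z\in\{0,1\}^N$ and $T\subseteq[N]$, let $Q(z,T)$ be the subcube of points agreeing with $z$ outside $T$. Say that $T$ is *evasive for $\varphi$ at $z$* if the restriction of $\varphi$ to $Q(z,T)$ has decision-tree depth $|T|$. With $z$ uniform, define
$$M_u(\varphi)=\sum_{|T|=u}\Pr_z[T\text{ is evasive for }\varphi\text{ at }z].$$

**Lemma 5.** *If $\varphi$ is $(\lambda,j,b)$-simple, then for every $u\ge1$,*
$$M_u(\varphi)\le\bigl(36\lambda b^2(30ub)^j\bigr)^u.$$

*Proof.* First suppose that a function $\psi$ has a decision tree of depth at most $K$, with no repeated query on a path. If $T$ is evasive for $\psi$ at $z$, then the path of some point of $Q(z,T)$ queries all of $T$. Hence, for $|T|=u$,
$$\Pr_z[T\text{ is evasive for }\psi\text{ at }z]\le2^u\Pr_z[\text{the path of }z\text{ queries all of }T].$$
Summing over $T$ gives
$$M_u(\psi)\le2^u\binom Ku. \tag{1}$$

Put $D=3ub$ and $p=(2\lambda)^{-1}(10D)^{-j}$. Generate $\pi\sim\mathcal R_p$ by one round of $\mathcal R_{1/(2\lambda)}$, followed by $j$ rounds of $\mathcal R_{1/(10D)}$.

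After the first round, any given leaf has decision-tree depth at least $D$ with probability at most $2^{-D}$. Suppose that after $i$ further rounds, all nodes of height at most $i$ have decision-tree depth below $D$. Each gate of height $i+1$ is then a CNF or DNF of width at most $D$. By Fact A, after the next round it has decision-tree depth at least $D$ with probability at most $2^{-D}$.

The circuits for $\varphi$ have at most $b2^b$ nodes in total. So $\operatorname{dt}(\varphi|_\pi)\le bD=3ub^2$, except with probability at most
$$b2^b2^{-3ub}\le2^{-ub}\le N^{-u}.$$
In the exceptional case we use the trivial bound $M_u(\varphi|_\pi)\le N^u$.

A uniform completion of $\pi$ is a uniform point, independent of the set of free variables. A given $u$-set is free with probability $p^u$. Together with (1), this gives
$$p^uM_u(\varphi)=\mathbb E_\pi M_u(\varphi|_\pi)\le2^u\binom{3ub^2}{u}+1\le(6eb^2)^u+1\le(18b^2)^u.$$
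Substituting the value of $p$ proves the lemma. ∎

Let $g$ be a gate with inputs $g_1,\dots,g_q$. Its *index function* $\iota_g(z)$ is the least $i$ such that $g_i(z)=0$ if $g$ is an AND, and the least $i$ such that $g_i(z)=1$ if $g$ is an OR. If there is no such $i$, put $\iota_g(z)=0$.

The value of $\iota_g$ determines the AND, respectively OR, of every initial segment of the inputs. We regard it as a tuple of binary digits.

**Lemma 6.** *Let $g$ be a gate in a $\lambda$-circuit of depth at most $d$ with $\nu$ nodes. Each digit of $\iota_g$ has a circuit of depth at most $d+1$, with at most $4\nu$ nodes, over the original leaves and their negations. In particular, $\iota_g$ is $(\lambda,d+1,b)$-simple whenever $2^b\ge\max(4\nu,N)$.*

*Proof.* Add a negated copy of every node using De Morgan's laws. Negation preserves criticality. For $i\ge1$, the condition $\iota_g=i$ is a conjunction of inputs of $g$ and their negations. Each digit is a disjunction of such conditions. ∎

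## 3. The circuit lower bound

**Lemma 7.** *Let $t\ge2$ be an integer, $L\ge2$ and $\kappa>0$. Let $F:\{0,1\}^N\to\{0,1\}$, and let $\mathbf S$ be a random subset of $[N]$. Assume:*

- *(a) for every possible value $S$ of $\mathbf S$, $F$ accepts every input that is $1$ throughout $S$;*
- *(b) $\Pr[T\subseteq\mathbf S]\le\kappa$ for every $T$ of size $t$;*
- *(c) $\Pr_z[F(z)=1]\le2^{-t}$.*

*Suppose that $F$ is a disjunction of ordinary circuits with $s$ gates in total. Suppose also that each of these $s$ gates satisfies $M_u(\iota_g)\le L^u$ for $t\le u<2t$. Then*
$$s\ge\frac1{2\kappa L^{2t}}.$$

The outer disjunction is not counted as a gate, and no hypothesis is made about it.

*Proof.* Choose a uniform $z$ independently of $\mathbf S$, and let $Q=Q(z,\mathbf S)$. On $Q$, each node computes a multilinear polynomial over $\mathbb F_2$ in the variables of $\mathbf S$. Call $Q$ *low* if all these polynomials have degree below $t$.

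**The cube is low with probability at most $1/2$.** By (a), one of the circuits accepts a point of $Q$. If $Q$ is low, that circuit computes a nonzero polynomial of degree at most $t-1$.

Such a polynomial equals $1$ on at least a $2^{1-t}$ fraction of the cube. Indeed, a monomial of maximum degree survives every assignment to the other variables. So $F$ has density at least $2^{1-t}$ on every low cube. Its expected density on $Q$ is $\Pr_z[F(z)=1]\le2^{-t}$. The claim follows by Markov's inequality.

**If the cube is not low, $\mathbf S$ contains an evasive set of moderate size.** Leaves have degree at most $1<t$. Hence some gate $g$ has degree at least $t$ on $Q$, while all its inputs have degree below $t$.

Let $G_i$ be the AND, or OR, of the first $i$ inputs of $g$. Take the least $i$ for which $G_i$ has degree at least $t$ on $Q$. Degree is subadditive under binary AND and OR, so this degree is at most $2t-2$.

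Let $T\subseteq\mathbf S$ be the set of variables of a maximum-degree monomial of $G_i|_Q$. Then $t\le|T|\le2t-2$. The monomial survives when the variables in $\mathbf S\setminus T$ are fixed according to $z$. Thus $G_i$ has degree $|T|$ on $Q(z,T)$, and therefore decision-tree depth $|T|$ there. Since $\iota_g$ determines $G_i$, the set $T$ is evasive for $\iota_g$ at $z$.

**Union bound.** For fixed $g$ and $T$, evasiveness depends only on $z$. Condition (b) extends to all sets of size at least $t$. By independence,
$$\frac12\le\sum_g\sum_{t\le|T|\le2t-2}\Pr[T\subseteq\mathbf S]\,\Pr_z[T\text{ is evasive for }\iota_g\text{ at }z]
\le s\kappa\sum_{u=t}^{2t-2}L^u\le s\kappa L^{2t}.$$
This proves the lemma. ∎

We now define the hard function. Fix a table $I:[2m]\times[\ell]\to[m]$. For $y\in\{0,1\}^m$ and $c\in[2m]$, write
$$y[c]=(y_{I(c,0)},\dots,y_{I(c,\ell-1)}).$$
There are $N=2m2^\ell$ input bits $z_{c,v}$, indexed by $c\in[2m]$ and $v\in\{0,1\}^\ell$. Put
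$$F_I(z)=1\iff\exists y\in\{0,1\}^m\ \ \forall c\in[2m]:\ z_{c,y[c]}=1.$$
Thus $z$ lists the truth tables of $2m$ constraints, and $F_I$ asks whether they can be satisfied simultaneously.

**Proposition 8.** *Let $0<\varepsilon<1/3$, $L\ge2$, and*
$$8\varepsilon^{-2}\log L\le\ell\le m.$$
*There is a table $I$ with the following property. If $F_I$ is a disjunction of ordinary circuits whose gates all satisfy $M_u(\iota_g)\le L^u$ for $1\le u\le m$, then these circuits have at least $2^{(1-2\varepsilon)m-1}$ gates in total.*

*Proof.* Let $t=\lceil3m/(\varepsilon\ell)\rceil$. Then
$$3\le t\le\frac{4m}{\varepsilon\ell}\le\frac{\varepsilon m}{2\log L}.$$
In particular, $2t\le m$ and $L^{2t}\le2^{\varepsilon m}$.

Choose the entries of $I$ independently and uniformly. The probability that some $t$ rows have all their entries in a set of size at most $(1-\varepsilon)m$ is at most
$$2^{2m}\,2^m(1-\varepsilon)^{t\ell}\le(2/e)^{3m}<1.$$
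Fix $I$ so that any $t$ rows contain more than $(1-\varepsilon)m$ distinct entries.

For uniform $y$, let $\mathbf S=\{(c,y[c]):c\in[2m]\}$. Condition (a) of Lemma 7 is immediate.

For (b), let $|T|=t$. If two members of $T$ have the same first coordinate, then $T\subseteq\mathbf S$ is impossible. Otherwise this event prescribes more than $(1-\varepsilon)m$ bits of $y$. So (b) holds with $\kappa=2^{-(1-\varepsilon)m}$.

For (c), a union bound over $y$ gives
$$\Pr_z[F_I(z)=1]\le2^m2^{-2m}\le2^{-t}.$$
Lemma 7 now gives the stated bound. ∎

**Proof of Theorem 2.** It suffices to prove the bound $2^{(1-3\varepsilon)m}$ for $0<\varepsilon<1/3$. Take
$$L=m^{2d+5},\qquad\ell=\lceil8\varepsilon^{-2}\log L\rceil,$$
and take $I$ from Proposition 8. Then $\ell=O(\log m)$ and $N=m^{O(1)}$.

Build a CNF with one clause for each pair $(c,v)$. If $z_{c,v}=0$, the clause says $y[c]\ne v$. If $z_{c,v}=1$, it is the tautology $y_0\vee\neg y_0$. Pad with tautologies to the required number of clauses.

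This CNF is satisfiable exactly when $F_I(z)=1$. Each bit of its encoding is a constant or a literal in $z$. A satisfiability circuit therefore gives a circuit for $F_I$ of the same size and depth.

We may assume that this circuit has at most $2^m$ gates. By Lemma 6, its index functions are $(1,d+1,2m)$-simple for large $m$. For $u\le m$, Lemma 5 gives
$$M_u(\iota_g)\le\bigl(144m^2(60m^2)^{d+1}\bigr)^u\le L^u.$$
Proposition 8 completes the proof. ∎

## 4. Proof of Theorem 1

If $\sigma$ contains $k$-ary function symbols, keep only these. Otherwise keep only its $k$-ary relation symbols. This changes $\|\sigma\|_n$ by a factor $1+o(1)$. So we may assume that $\sigma$ consists of $r$ functions, or of $r$ relations, all of arity $k$.

### Encoding an instance in one relation

Fix an arity $a\ge k+1$. For a large even integer $h$, take the universe $V\sqcup U$, where
$$V=[2^h],\qquad U=\{e_0,\dots,e_{h-1}\}.$$
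It has size $n=2^h+h$. Put $m=r2^{kh}$ in the relation case and $m=rh2^{kh}$ in the function case. Then $\|\sigma\|_n=(1+o(1))m$. Let
$$\ell=(a-k-\tfrac12)h.$$

Given $I$ and $z$, let $w$ be the string listing the entries of $I$, using $(k+1)h$ bits each, followed by $z$. For large $h$, its length is
$$2m\ell(k+1)h+2m2^\ell\le2^{ah-1}.$$

Identify $V^a$ with $[2^{ah}]$ using base $2^h$. The structure $\mathfrak A(I,z)$ has one $a$-ary relation $R$, containing exactly the following tuples:

- the tuples numbered $2p$ and $2p+1$ whenever $w_p=1$, except tuples whose coordinates are all equal;
- $(e_i,e_{i'},\dots,e_{i'})$ for $i\le i'$;
- $(x,e_i,\dots,e_i)$ whenever bit $i$ of $x\in V$ is $1$;
- $(e_i,i,\dots,i)$ for $i<h$.

The formula $R(x,\dots,x)$ defines $U$. The last three kinds of tuples let us define the order on $U$, the order on $V$, and the BIT predicate on $V$. Order and BIT define addition, multiplication and BIT on numbers coded by tuples of fixed length [14, §1.2; 21]. In particular, $h$, $m$, $\ell$ and $2^\ell$ are definable.

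At most one of the tuples numbered $2p$ and $2p+1$ has all coordinates equal. Hence $w_p=1$ exactly when at least one of them belongs to $R$. So $I$ and $z$ can be read by first-order formulas that do not depend on $h$.

### The defining sentence

An interpretation of $\sigma$ gives a string $y\in\{0,1\}^m$, made of consecutive blocks indexed by $\bar x\in V^k$. In the relation case, the block lists the $r$ truth values at $\bar x$. In the function case, it lists the $r$ values at $\bar x$ in binary, with values in $U$ read as zero. Every $y$ arises in this way.

Let
$$\Phi=\exists\sigma\ \forall\bar c\ \exists\bar v\ \forall\bar x\ \chi, \tag{2}$$
where $\bar c$ and $\bar v$ have length $a$, $\bar x$ has length $k$, and the first-order formula $\chi$ says:

> If $\bar c$ codes a number $c<2m$, then $\bar v$ codes a string $v\in\{0,1\}^\ell$ with $z_{c,v}=1$. Moreover, in that case, if $\bar x\in V^k$, then $y_{I(c,i)}=v_i$ for every $i<\ell$ such that position $I(c,i)$ lies in the block of $\bar x$.

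In $\chi$, the symbols of $\sigma$ are applied only to the tuple $\bar x$. By construction,
$$\mathfrak A(I,z)\models\Phi\iff F_I(z)=1. \tag{3}$$
Our property is the class of finite models of $\Phi$. It depends only on $\sigma$ and $a$.

### The lower bounds

Suppose that a sentence $\Psi$ with prefix $\rho$ defines this property using built-in relations, where $(\rho:\sigma)\le1-\eta$. Put $\varepsilon=\eta/4$. For large $h$,
$$\|\rho\|_n\le(1-3\varepsilon)m. \tag{4}$$

Identify the universe with $[n]$. For fixed $I$, each atomic fact of $\mathfrak A(I,z)$ is a constant or a bit of $z$. For each interpretation of $\rho$, the first-order part of $\Psi$ therefore becomes a constant-depth circuit in $z$ with $n^{O(1)}$ nodes. Call these the *base circuits*. Their depth and size bounds depend only on $\Psi$.

By Lemma 6 and Fact B, there is $\lambda=(\log n)^{O(1)}$ such that the outputs of the base circuits, and all digits of the index functions of their gates, are $\lambda$-critical. These index functions are thus $(\lambda,0,O(\log n))$-simple. Lemma 5 gives
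$$M_u(\iota_g)\le L_0^u\quad(u\ge1),\qquad L_0=(\log n)^{O(1)}, \tag{5}$$
for every gate of every base circuit. We may take $L_0\ge2$, independent of $I$.

**Part 1.** Take $a=k+1$, so that $\Phi$ does not depend on $\rho$ or $\eta$. Then $\ell=h/2$, while $\log L_0=O(\log h)$. For large $h$, Proposition 8 applies with $L=L_0$. Let $I$ be the resulting table.

If $\Psi\in\mathrm{ESO}[\rho]$, then by (3), $F_I$ is the disjunction of the $2^{\|\rho\|_n}$ base circuits. By (4), their total size is at most
$$2^{(1-3\varepsilon)m}n^{O(1)}.$$
Since $m\ge n/2$, this is less than $2^{(1-2\varepsilon)m-1}$ for large $h$. Together with (5), this contradicts Proposition 8.

**Part 2.** Choose $a$ so that
$$a-k-\tfrac12\ge8\varepsilon^{-2}(2j+5)(k+1).$$
This choice depends only on $k$, $j$ and $\eta$. Since $\log m\le(k+1)h$ for large $h$, Proposition 8 applies with $L=m^{2j+5}$. Let $I$ be the resulting table.

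If $\Psi\in\mathrm{SO}_j[\rho]$, then $F_I$ is computed by an AND/OR tree of depth at most $j$ whose $2^{\|\rho\|_n}$ leaves are base circuits. Regard this tree as a $\lambda$-circuit. It has at most $2^{m+1}$ nodes. By Lemma 6, the index functions of its gates are $(\lambda,j+1,2m)$-simple. For $u\le m$ and large $h$, Lemma 5 gives
$$M_u(\iota_g)\le\bigl(144\lambda m^2(60m^2)^{j+1}\bigr)^u\le L^u.$$

By (5), the gates inside the base circuits also satisfy $M_u(\iota_g)\le L^u$. The whole ordinary circuit has at most $2^{(1-3\varepsilon)m}n^{O(1)}$ gates. This again contradicts Proposition 8. ∎

## 5. Counting dependence atoms

We use the team semantics of [7, Definition 2.4], with formulas in negation normal form. The following is a version of the translation in [7, §3].

Given a formula $\phi$, obtain $\phi^*$ by replacing each occurrence of an atom ${=}(\bar t,t')$ by $t'=f(\bar t)$, with a new symbol $f$ for each occurrence. Replace negated dependence atoms by falsity and the empty atom by truth.

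**Lemma 9.** *A team $X$ satisfies $\phi$ if and only if, for some interpretation of the new symbols, every assignment in $X$ satisfies $\phi^*$.*

*Proof.* Use induction on $\phi$. The case of first-order literals is immediate. A dependence atom says that the pairs $(\bar t,t')$ occurring in $X$ form a partial function, and any partial function extends to a total one.

The two sides of a conjunction or disjunction use disjoint new symbols, so their interpretations can be combined. For the converse direction of a disjunction, split $X$ according to which translated disjunct holds.

For an existential quantifier, choose a witness for each assignment. For a universal quantifier, apply the induction hypothesis to the extended team. ∎

**Proof of Theorem 3.** Let $\sigma$ consist of $k$-ary functions $f_1,\dots,f_{r+1}$, and take $\Phi$ from Theorem 1(1). In (2), these functions occur only as $f_i(\bar x)$. By Lemma 9, $\Phi$ is equivalent to
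$$\forall\bar c\ \exists\bar v\ \forall\bar x\ \exists b_1\dots b_{r+1}\Bigl(\bigwedge_i{=}(\bar x,b_i)\wedge\chi'\Bigr),$$
where $\chi'$ is $\chi$ with $b_i$ in place of $f_i(\bar x)$. This sentence belongs to $\mathscr D(k,r+1)$.

Conversely, Lemma 9 translates each sentence of $\mathscr D(k,r)$ into $\mathrm{ESO}[\rho]$, where $\rho$ has at most $r$ functions of arity $k$ and otherwise only functions of smaller arity. Nullary symbols become first-order quantifiers. Since $(\rho:\sigma)\le r/(r+1)$, no such sentence is equivalent to $\Phi$.

When $r=0$, every prefix $\rho$ of relations of arity at most $k$ has $(\rho:\sigma)=0$. Hence $\mathscr D(k,1)\not\le\mathrm{ESO}(k)$. The statement about exclusion logic follows from [18]. ∎

## 6. Counting universal quantifiers

We use three published facts, each valid on every signature:

- $\mathscr D(k\forall)\le\mathrm{ESO}_f(k\forall)$ [7, Proposition 3.5 and Theorem 3.8].
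- $\mathrm{ESO}_f(k\forall)=\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$, and quantified functions of arity at most $k$ suffice [10].
- $\mathrm{ESO}_f(k\forall)<\mathrm{ESO}_f((k+1)\forall)$ [7, Corollary 2.21].

### Proof of Theorem 4, parts 1 and 2

By these facts, it suffices to prove $\mathrm{ESO}_f(k\forall)\le\mathscr D(k\forall)$ for $k\ge2$.

Start with $\exists\bar f\,\forall\bar x\,\psi$, where $\bar x=(x_1,\dots,x_k)$. By repeating arguments, we may assume that each quantified function has arity $k$ or $0$. We construct an equivalent sentence
$$\forall\bar x\,\exists\bar y\,(\delta\wedge\theta), \tag{6}$$
where $\delta$ is a conjunction of dependence atoms and $\theta$ is quantifier-free and first-order.

Such a sentence asserts the existence of a table with one row for each $\bar x\in A^k$ and one column for each variable. Every row must satisfy $\theta$, and the table must satisfy the functional dependencies $\delta$. Quantified constants are represented by columns with constancy atoms.

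The difficulty is to evaluate the same function at several different arguments in one row. Assume for now that $|A|\ge2$.

**Lookups.** Let $W$ be a quantifier-free condition, dividing the rows into two sides. A *lookup from $(\bar a,b)$ to $(\bar u,v)$* adds new columns $\bar p,q,\bar p',q'$, the atoms ${=}(\bar p,q)$ and ${=}(\bar p',q')$, and the row conditions
$$W\to(\bar pq=\bar ab\ \wedge\ \bar p'q'=\bar uv),\qquad
\neg W\to(\bar pq=\bar uv\ \wedge\ \bar p'q'=\bar ab).$$
Suppose that $b=f(\bar a)$ in every row, for some function $f$. Then:

- The lookup forces $v=f(\bar u)$ in each row whose value of $\bar u$ occurs as $\bar a$ in a row on the opposite side.
- If $v=f(\bar u)$ in every row, the new columns can be filled in so that all requirements hold.

**Step 1: unary functions.** A column $b$ with the atom ${=}(x_1,b)$ represents a unary function $g$. Take $W$ to be $x_1=x_2$. Every value of $x_1$ occurs on both sides. A lookup from $(x_1,b)$ to $(u,v)$ therefore expresses exactly that $v=g(u)$ in all rows. Thus we may use quantified unary functions freely in row conditions.

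**Step 2: splitting the universe.** Introduce unary functions $g,h_1,h_2$, and let $B$ be the set of fixed points of $g$. With a new column $e$, require
$$x_1\in B\leftrightarrow h_i(x_1)\notin B\quad(i=1,2),\qquad x_1=h_1(e)\vee x_1=h_2(e).$$
These conditions say that both $h_i$ send each of $B$ and $A\setminus B$ into the other, and that their ranges cover $A$.

They can be met with $|B|=\lfloor|A|/2\rfloor$, because each part then has at most twice as many elements as the other. From now on, let $W$ be $x_1\in B$.

**Step 3: $k$-ary functions.** For each quantified $k$-ary function $f$, introduce a column $b$. Its entry in row $\bar x$ defines $f(\bar x)$.

For $i=1,2$, put $\bar a_i=(h_i(x_1),x_2,\dots,x_k)$ and introduce a column $b_i$. Rows $\bar x$ and $\bar a_i$ lie on opposite sides. So a lookup from $(\bar x,b)$ to $(\bar a_i,b_i)$ forces $b_i=f(\bar a_i)$ in every row.

Now process the subterms $f(\bar u)$ of $\psi$, innermost first. Replace each by a new column $v$, and add three lookups to $(\bar u,v)$, from
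$$(\bar x,b),\qquad(\bar a_1,b_1),\qquad(\bar a_2,b_2).$$

Consider any row. If $u_1$ and $x_1$ lie in different parts of $A$, the first lookup forces $v=f(\bar u)$. Otherwise write $u_1=h_i(e')$. The row $(e',u_2,\dots,u_k)$ lies on the opposite side and has $\bar a_i=\bar u$. So one of the other two lookups forces $v=f(\bar u)$.

Finally, add the rewritten $\psi$ to $\theta$. Every solution table yields functions satisfying $\forall\bar x\,\psi$. Conversely, given such functions, fill every column with its intended value. All lookups then hold.

**One-element structures.** Add constant columns $c,c'$ and replace $\theta$ by
$$(c\ne c'\wedge\theta)\ \vee\ (c=c'=x_1\wedge\psi_0),$$
where $\psi_0$ is $\psi$ with every term replaced by $x_1$. If $|A|\ge2$, the first alternative must hold in every row. If $|A|=1$, all dependence atoms hold and the second alternative is equivalent to the original sentence. ∎

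### Proof of Theorem 4, part 3

Even cardinality is defined by
$$\exists f\,\forall x\,\bigl(f(x)\ne x\wedge f(f(x))=x\bigr).$$
We show that it is not definable in $\mathscr D(1\forall)$.

By the proof of [7, Theorem 3.8], every sentence of $\mathscr D(1\forall)$ can be put in the form (6), with one universal variable $x$ and only variables inside dependence atoms. Existential quantifiers preceding $\forall x$ become constant columns.

Consider structures in which all relations are empty and all constants and functions take one value $o$. Add a constant column containing $o$. The truth of $\theta$ in a row then depends only on the equality pattern of that row.

Suppose that the sentence holds in such a structure whose size $n$ exceeds the number of equality patterns. Two distinct rows $s,s'$ of a solution have the same pattern. Let $K$ be the set of columns on which they agree. It is a union of equality classes of $s$, it contains the column for $o$, and it does not contain $x$. Let $E_0,\dots,E_{l-1}$ be the remaining classes, with $x\in E_0$.

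For any $n'\ge l$, add a disjoint copy of $\mathbb Z_{n'}$ to the universe. For each $i\in\mathbb Z_{n'}$, add a row that agrees with $s$ on $K$ and has value $i+j$ on $E_j$. Each new row has the pattern of $s$, and so satisfies $\theta$.

Consider an atom ${=}(\bar p,q)$. If $\bar p\subseteq K$, then $q\in K$, because $s$ and $s'$ satisfy the atom. The new rows then duplicate $s$ on $\bar pq$. Otherwise, each new row has a value of $\bar p$ shared by no other row. In both cases the atom still holds.

The sentence therefore has models of every size at least $n+l$. It cannot define even cardinality. ∎

## 7. What remains open

Theorem 1 does not decide comparisons with $(\rho:\sigma)=1$.

It also needs an input relation of arity larger than that of the quantified symbols. It therefore does not settle Fagin's arity problem on a fixed signature [8], which is Question 3 of [7]. Already a separation of $\mathrm{ESO}(2)$ from $\mathrm{ESO}_f(2)$ on graphs would give an NP graph property outside binary NP.

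Question 2 of [7] remains open for $k\ge2$ on signatures of arity at most $k$. The conjecture of [9], that connectivity is outside monadic NP with arbitrary built-in relations, is also not settled here.
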